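# Stable combination tests for positively dependent p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of heavy-tailed transformations of p-values are widely used to test a global null hypothesis when the dependence among the p-values is unknown. Unless a correction factor is applied, the existing guarantees for these tests under dependence hold only as the level tends to zero. We determine which stable combination tests are valid at every level under positive regression dependence, the standard assumption for the Simes test and the Benjamini–Hochberg procedure. They are exactly the tests based on a positive stable law of index at most 1/2. In particular, the Lévy combination test needs no correction, for any number of p-values and any weights. The same threshold holds for generalized means with the Bonferroni calibration. In contrast, at small levels the Cauchy and harmonic mean tests can exceed their level by 27% with only two p-values. We also show that the valid combined p-values give false discovery rate control for overlapping groups and for replicability analysis of dependent studies.

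## 1. Introduction

The aim of a combination test is to decide whether at least one of several null hypotheses is false, using only their p-values. In genetic association studies the p-values may belong to the variants in a gene, or to studies that share control subjects. They are then dependent, and their joint distribution is rarely known.

A popular approach is to transform each p-value into a heavy-tailed variable, add these variables, and calibrate the sum as if they were independent. Examples are the harmonic mean p-value [Wilson (2019)], the Cauchy combination test [Liu and Xie (2020)], the Lévy combination test [Wilson (2021)] and the general family of stable combination tests [Wilson (2021), Ling and Rho (2022)].

The justification of these tests under dependence is asymptotic. Liu and Xie (2020), Fang et al. (2023), Gui, Jiang and Wang (2023) and Yang and Xue (2026) establish validity as the level $\alpha$ tends to zero. Gui et al. (2025) do so for every multivariate regularly varying copula, for transformations that are bounded below and have tail index $\gamma\le1$. These results do not bound the size at the level actually used, and at a fixed level the tests with $\gamma=1$ can be anticonservative [Goeman, Rosenblatt and Nichols (2019), Ota (2026)].

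Guarantees at a fixed level are available at a price. Vovk and Wang (2020) show that a generalized mean with tail index $\gamma<1$ is valid under arbitrary dependence after multiplication by $1/(1-\gamma)$. For the Lévy test, which has $\gamma=1/2$, Wilson (2021) computed a worst-case inflation close to two. In his simulations with positively dependent p-values, however, the test showed no appreciable inflation and behaved much like the test of Simes (1986).

For the Simes test such behavior is explained by a theorem. It is exact under independence and valid under positive regression dependence on a subset, henceforth PRDS [Sarkar (1998), Benjamini and Yekutieli (2001)]. To our knowledge, it has been open whether any stable combination test has this property. In this work we settle the question for all stable laws.

Our starting point is the dependency control condition of Blanchard and Roquain (2008). Ramdas et al. (2019) verified this condition for Simes p-values under PRDS. Bogomolov (2023) extended it to partial conjunction p-values, and to further combining methods under independence within groups. We show that the condition is preserved when two p-values are merged by a stable sum. The proof represents the null distribution given rejection as a mixture of two configurations, whose weights do not depend on the level.

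Section 2 formulates the problem and states the classification. Section 3 proves validity, and Section 4 gives the counterexamples. Section 5 treats multiple testing, and Section 6 is a summary. One monotonicity property is proved in the supplementary material at the end of the paper.

## 2. Motivating example and formulation of the validity aim

Suppose that $n$ studies compare their cases with a common pool of controls, and each reports a one-sided p-value for the same variant. If the test statistics are jointly normal with nonnegative correlations, then the p-values are PRDS [Benjamini and Yekutieli (2001)]. We would like to combine them without knowing the correlations.

Formally, let $P=(P_1,\dots,P_n)\in(0,1]^n$, and let $I_0$ index the true null hypotheses. Monotonicity of sets and functions is understood coordinatewise. We say that $P$ is *PRDS* if, for every $i\in I_0$:

1. $\Pr(P_i\le t)\le t$ for all $t\ge0$.
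2. For every increasing Borel set $D$, $\Pr(P\in D\mid P_i\le t)$ is nondecreasing in $t$ wherever it is defined.

The usual definition, which conditions on $P_i=t$, implies this one.

Let $\psi(p)$ be the upper $p$-quantile of a nondegenerate stable law. The *stable combination test* rejects when a sum of the $\psi(P_i)$, with fixed positive coefficients, reaches its upper $\alpha$-quantile under independent uniform p-values. The location and scale of the law do not affect the test. We call the test *valid under PRDS* if its size is at most $\alpha$ for every $n$, all coefficients, every $\alpha\in(0,1)$ and every PRDS vector with $I_0=\{1,\dots,n\}$.

For $0<\gamma<1$ and $a>0$, let $S_a$ be the positive stable variable with $E e^{-rS_a}=\exp(-ar^\gamma)$. We denote its survival function, density and hazard rate by $\bar F_a$, $g_a$ and $\lambda_a=g_a/\bar F_a$. Let $\psi_a:(0,1]\to[0,\infty)$ be the inverse of $\bar F_a$, so that $\psi_a=a^{1/\gamma}\psi_1$. Given weights $w_i>0$, the combined p-value of a nonempty set $A$ is

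$$
L_A(p)=\bar F_{w(A)}\Big(\sum_{i\in A}\psi_{w_i}(p_i)\Big),\qquad w(A)=\sum_{i\in A}w_i. \tag{2.1}
$$

Since $g_a*g_b=g_{a+b}$, it is uniform when its arguments are independent and uniform. For $\gamma=1/2$ and $w(A)=1$ it is the Lévy p-value

$$
L_A(p)=2\Phi\Bigg(\Big[\sum_{i\in A}\frac{w_i^2}{\{\Phi^{-1}((1+p_i)/2)\}^2}\Big]^{-1/2}\Bigg)-1,
$$

where $\Phi$ is the standard normal distribution function.

**Theorem 2.1.** *A stable combination test is valid under PRDS if and only if its law is, up to location and scale, positive stable with index $\gamma\le1/2$.*

Sufficiency is proved in Section 3 and necessity in Section 4.

**Remark 2.2.** Neither of the Lévy and Simes tests dominates the other. With equal weights and $p=(0.027,0.06)$, their combined p-values are 0.049 and 0.054, respectively. With $p=(0.05,0.05)$ they are 0.071 and 0.05.

## 3. The mixture approach to validity

Throughout this section $P$ is PRDS and $0<\gamma\le1/2$.

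### 3.1. A single p-value

A *threshold* is a nonincreasing Borel function $\tau:(0,1]^n\to(0,\infty)$. We call a nondecreasing Borel function $Q:(0,1]^n\to(0,\infty)$ *controlled* if

$$
E\,\frac{I\{Q(P)\le\tau(P)\}}{\tau(P)}\le1\qquad\text{for every threshold }\tau, \tag{3.1}
$$

where $I\{\cdot\}$ denotes an indicator. Constant thresholds show that a controlled function is a valid p-value. If $Q\le1$, it suffices to check thresholds $\tau\le1$, since replacing $\tau$ by $\min(\tau,1)$ cannot decrease the ratio.

The following fact is due to Blanchard and Roquain (2008). We include the short proof.

**Proposition 3.1.** *For $i\in I_0$, the function $Q(p)=p_i$ is controlled.*

*Proof.* Let $\tau\le1$ and fix $r\in(0,1)$. Round $\tau(P)$ up to the grid $t_j=r^j$, $j\ge0$, and call the result $T$. The expectation in (3.1) is at most

$$
\frac1r\sum_j\frac{\Pr(P_i\le t_j,\,T=t_j)}{t_j}
\le\frac1r\sum_j\big[\Pr(T\le t_j\mid P_i\le t_j)-\Pr(T\le t_{j+1}\mid P_i\le t_j)\big],
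$$

where the sums are over $j$ with $\Pr(P_i\le t_j)>0$. The event $\{T\le t_{j+1}\}$ is increasing in $P$. By PRDS, each subtracted term is therefore at least the first term of the next summand. The sum is at most one, and we let $r\uparrow1$. $\square$

### 3.2. Generalization to two blocks of p-values

Fix $a,b,s>0$ and let $c=a+b$. Let $X$ and $Y$ be independent, distributed as $S_a$ and $S_b$. For $0\le y\le s$ we use the notation

$$
x=s-y,\qquad u=\bar F_a(x),\qquad v=\bar F_b(y),\qquad t=\bar F_c(s),
$$

and abbreviate $\lambda_a=\lambda_a(x)$ and $\lambda_b=\lambda_b(y)$. Define two functions of $y$ by

$$
h=\frac{\Pr(X+Y>s,\,Y>y)-bt/c}{uv},\qquad
k=\frac{\Pr(X+Y>s,\,X>x)-at/c}{uv}. \tag{3.2}
$$

The event $\{X+Y>s\}$ contains the intersection of $\{X>x\}$ and $\{Y>y\}$, and is contained in their union. Hence $h+k=1$.

Let a prime denote the derivative in $y$ with $s$ fixed. Then

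$$
u'=\lambda_au,\qquad v'=-\lambda_bv,\qquad (huv)'=-\lambda_buv,\qquad (kuv)'=\lambda_auv. \tag{3.3}
$$

At $y=0$ we have $kuv=\bar F_a(s)-at/c$, and at $y=s$ we have $huv=\bar F_b(s)-bt/c$. Both are nonnegative, because $\bar F_a(s)$ is a concave function of $a$ that vanishes at zero (Section A). Thus $0\le h,k\le1$ on $[0,s]$. From (3.3) we also obtain

$$
k'=h\lambda_a+k\lambda_b,\qquad (kv)'=h\lambda_av,\qquad (hu)'=-k\lambda_bu. \tag{3.4}
$$

It follows that

$$
H_s(x)=\frac{c\,hu}{at},\qquad K_s(y)=\frac{c\,kv}{bt}
$$

are nonnegative and nondecreasing in $x$ and $y$, respectively, with $H_s(s)=K_s(s)=1$. They are therefore distribution functions on $[0,s]$, with a possible atom at zero. We extend them by one beyond $s$.

Let $\xi_s$ and $\zeta_s$ be their quantile functions, evaluated at a uniform variable $U$ that is independent of $P$. Set $\xi_0=\zeta_0=0$. The variable $U$ is used only in the proof. The indicator of rejection now decomposes exactly.

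**Proposition 3.2.** *For $s,x_0,y_0\ge0$, let*

$$
\tau_1=\bar F_a\big(\max(\xi_s,s-y_0)\big),\qquad \tau_2=\bar F_b\big(\max(\zeta_s,s-x_0)\big).
$$

*Then*

$$
\frac{I\{x_0+y_0\ge s\}}{\bar F_c(s)}
=\frac ac\,E_U\frac{I\{\bar F_a(x_0)\le\tau_1\}}{\tau_1}
+\frac bc\,E_U\frac{I\{\bar F_b(y_0)\le\tau_2\}}{\tau_2}. \tag{3.5}
$$

*Proof.* Both sides equal one if $s=0$, and both vanish if $x_0+y_0<s$. Otherwise let $y_-=\max(s-x_0,0)$ and $y_+=\min(y_0,s)$, so that $y_-\le y_+$.

Split the second expectation according to whether $\zeta_s\le y_-$. By (3.4), the second term of (3.5) multiplied by $t$ equals

$$
k(y_-)+\int_{y_-}^{y_+}\frac{(kv)'}{v}\,dy=k(y_-)+\int_{y_-}^{y_+}h\lambda_a\,dy .
$$

By symmetry, the first term multiplied by $t$ equals $h(y_+)+\int_{y_-}^{y_+}k\lambda_b\,dy$. The two integrands add up to $k'$, so the total is $h(y_+)+k(y_+)=1$. $\square$

The left-hand side of (3.5) is the density of two independent uniform p-values, given that their combination is rejected at level $t$. The right-hand side is a mixture of two configurations. In each, one p-value is unrestricted and the other is uniform below a cutoff. The weights $a/c$ and $b/c$ are the same at all levels.

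In order to apply (3.1) to the cutoffs, we need them to decrease as the level decreases. This is the main technical step.

**Proposition 3.3.** *For every $r\ge0$, $H_s(r)$ and $K_s(r)$ are nonincreasing in $s>0$. Consequently, $\xi_s$ and $\zeta_s$ are nondecreasing in $s$ for every value of $U$.*

The proof is given in Section B.

**Proposition 3.4.** *If $Q_1$ and $Q_2$ are controlled and take values in $(0,1]$, then so is*

$$
Q=\bar F_{a+b}\big(\psi_a(Q_1)+\psi_b(Q_2)\big).
$$

*Proof.* The function $Q$ is nondecreasing and takes values in $(0,1]$. Given a threshold $\tau\le1$, apply (3.5) with

$$
s=\psi_c(\tau(p)),\qquad x_0=\psi_a(Q_1(p)),\qquad y_0=\psi_b(Q_2(p)).
$$

For every $p$ this gives

$$
\frac{I\{Q\le\tau\}}{\tau}=\frac ac\,E_U\frac{I\{Q_1\le\tau_1\}}{\tau_1}+\frac bc\,E_U\frac{I\{Q_2\le\tau_2\}}{\tau_2}. \tag{3.6}
$$

Here $s$ is nondecreasing in $p$, while $x_0$ and $y_0$ are nonincreasing. By Proposition 3.3, $\tau_1$ and $\tau_2$ are thresholds for each fixed $U$. They are jointly measurable in $(p,U)$, since $\{\xi_s\le r\}=\{U\le H_s(r)\}$, and similarly for $\zeta_s$.

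Take expectations over $P$ and use Fubini's theorem. By (3.1) for $Q_1$ and $Q_2$, the result is at most $a/c+b/c=1$. $\square$

### 3.3. Any number of p-values

Proposition 3.4 does not require the pair $(Q_1(P),Q_2(P))$ to be PRDS, so it can be iterated.

**Theorem 3.5.** *For every nonempty $A\subseteq I_0$, $L_A$ is controlled. In particular, $\Pr(L_A(P)\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.*

*Proof.* For a singleton this is Proposition 3.1. Otherwise split $A$ into nonempty sets $A_1$ and $A_2$, of weights $a$ and $b$. By (2.1), $L_A=\bar F_{a+b}(\psi_a(L_{A_1})+\psi_b(L_{A_2}))$. The result follows by induction from Proposition 3.4. $\square$

The same argument applies to generalized means. For $q>0$ let

$$
G_{q,A}(p)=w(A)\Big[\sum_{i\in A}(w_i/p_i)^q\Big]^{-1/q}.
$$

This is the harmonic mean for $q=1$, and it tends to the weighted Bonferroni p-value as $q\to\infty$. With equal weights and $q>1$, Vovk and Wang (2020) show that the multiplier $q/(q-1)$ suffices under arbitrary dependence, and cannot be improved as $|A|\to\infty$. Under PRDS the multiplier can be dropped when $q\ge2$.

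**Proposition 3.6.** *For $q\ge2$ and nonempty $A\subseteq I_0$, $G_{q,A}$ is controlled.*

*Proof.* Since $G_{q,A}\ge G_{2,A}$, it suffices to consider $q=2$. For $s>0$ and $x_0,y_0\ge0$, put $\sigma_1=\max(sU^2,s-y_0)$ and $\sigma_2=\max(sU^2,s-x_0)$. We claim that

$$
\sqrt s\,I\{x_0+y_0\ge s\}=E_U\big[\sqrt{\sigma_1}\,I\{x_0\ge\sigma_1\}\big]+E_U\big[\sqrt{\sigma_2}\,I\{y_0\ge\sigma_2\}\big].
$$

Both sides vanish if $x_0+y_0<s$. Otherwise, with $y_\pm$ as in Proposition 3.2, direct integration gives $(2s-y_--y_+)/(2\sqrt s)$ for the first term and $(y_-+y_+)/(2\sqrt s)$ for the second.

Let $Q_1,Q_2$ be controlled and let $Q=c\,(a^2/Q_1^2+b^2/Q_2^2)^{-1/2}$. Substituting $s=c^2/\tau^2$, $x_0=a^2/Q_1^2$ and $y_0=b^2/Q_2^2$ yields (3.6) with $\tau_1=a/\sqrt{\sigma_1}$ and $\tau_2=b/\sqrt{\sigma_2}$. These are thresholds for each $U$, so $Q$ is controlled. Induction completes the proof. $\square$

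## 4. Combination tests that are not valid

Two p-values suffice to rule out all other stable laws. For $0<\varepsilon<1$, let $C_\varepsilon$ be the distribution with density $1/\varepsilon$ on $(0,\varepsilon]^2$, density $1/(1-\varepsilon)$ on $(\varepsilon,1]^2$, and no mass elsewhere. Its margins are uniform. Each coordinate is stochastically increasing in the other, so $C_\varepsilon$ is PRDS.

We consider tests that reject when $\psi(P_1)+\psi(P_2)\ge d_\alpha$, where $\psi$ is real valued and nonincreasing on $(0,1)$. The first obstruction to validity is an unbounded left tail.

**Proposition 4.1.** *Suppose that $\psi(p)\to-\infty$ as $p\to1$, and that the test has size $\alpha\in(0,1)$ under independence. Then its size exceeds $\alpha$ under $C_\varepsilon$ for all $\varepsilon$ close enough to one.*

*Proof.* Let $r_\varepsilon$ be the probability of rejection given $P_2>\varepsilon$, under independence. Then $r_\varepsilon\to0$ as $\varepsilon\to1$. The rejection region has area at least $\alpha-2(1-\varepsilon)r_\varepsilon$ within $(0,\varepsilon]^2$. This exceeds $\varepsilon\alpha$ once $r_\varepsilon<\alpha/2$. $\square$

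The second obstruction is a right tail of index greater than $1/2$.

**Proposition 4.2.** *Suppose that $p^q\psi(p)$ has a positive finite limit as $p\to0$, where $0<q<2$, and that $d_\alpha/\psi(\alpha/2)\to1$ as $\alpha\to0$. Then there is an $M$ such that*

$$
\liminf_{\alpha\to0}\ \alpha^{-1}\Pr\nolimits_{C_{M\alpha/2}}(\text{reject})>1 .
$$

*For $q=1$ and $M=5$, the left-hand side is at least $1+(\log4)/5>1.27$.*

*Proof.* Let $\mathcal A_q(M)$ be the area of $\{(x,y)\in(0,M]^2:x^{-q}+y^{-q}>1\}$. Substitute $P_1=\alpha x/2$ and $P_2=\alpha y/2$ on the lower square. By Fatou's lemma, the lower limit is at least $\mathcal A_q(M)/(2M)$. For $M\ge2$, integration gives

$$
\mathcal A_2(M)=2\sqrt{M^2-1},\qquad \mathcal A_1(M)=2M+2\log(M-1).
$$

The second formula gives the bound for $q=1$.

For $q<2$, the region contains the region for $q=2$, and also a neighborhood of its boundary point $(\sqrt2,\sqrt2)$. Hence $\mathcal A_q(M)\ge2\sqrt{M^2-1}+\delta_q$ for all $M\ge2$, with $\delta_q>0$. This exceeds $2M$ for large $M$. $\square$

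*Proof of Theorem 2.1.* Sufficiency is Theorem 3.5. The only nondegenerate stable laws that are bounded below are the shifted positive stable laws, with $\gamma<1$. Proposition 4.1 excludes all others. For a positive stable law, $p^{1/\gamma}\psi(p)$ has a positive finite limit and $d_\alpha=2^{1/\gamma}\psi(\alpha)$. Proposition 4.2 with $q=1/\gamma$ therefore excludes $\gamma>1/2$. $\square$

**Remark 4.3.** Propositions 3.6 and 4.2 show that $G_{q,A}$ is valid for all PRDS vectors if and only if $q\ge2$. The case $q=1$ of Proposition 4.2 covers both the harmonic mean and the Cauchy test. There is no conflict with the asymptotic results cited in Section 1, since the unfavorable distribution changes with $\alpha$.

## 5. Multiple testing of groups and replicability analysis

Assume again that $P$ is PRDS and $\gamma\le1/2$. By Theorem 3.5, closed testing with the local p-values $L_A$ controls the familywise error rate in the strong sense. So does the multilevel test of Wilson (2021), which replaces $w(A)$ in (2.1) by $\sum_{i=1}^nw_i$. Indeed, for every nonempty $A\subseteq I_0$ its adjusted p-value is at least $L_{I_0}$.

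The full strength of (3.1) gives control of the false discovery rate (FDR). Let $A_1,\dots,A_J$ be fixed groups, which may overlap, and let $1\le u_j\le|A_j|$. The $j$th partial conjunction null hypothesis states that fewer than $u_j$ of the null hypotheses in $A_j$ are false [Benjamini and Heller (2008)]. In the example of Section 2, $u_j=1$ corresponds to testing for association and $u_j=2$ to testing for replicated association. Define

$$
Q_j=\max\{L_A:\ A\subseteq A_j,\ |A|=|A_j|-u_j+1\}.
$$

With equal weights, $Q_j$ is the combination of the $|A_j|-u_j+1$ largest p-values in the group.

**Proposition 5.1.** *The procedure of Benjamini and Hochberg (1995) at level $\alpha$, applied to $Q_1,\dots,Q_J$, has FDR at most $\alpha J_0/J$, where $J_0$ is the number of true partial conjunction null hypotheses.*

*Proof.* If the $j$th null hypothesis is true, one of the sets in the maximum lies in $I_0$. Thus $Q_j$ is nondecreasing and bounded below by a controlled function, so it is controlled.

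The number of rejections $R$ is nonincreasing in $p$. Hence $\tau=\alpha\max(R,1)/J$ is a threshold, and hypothesis $j$ is rejected exactly when $Q_j\le\tau$. The FDR is the sum of $(\alpha/J)E[I\{Q_j\le\tau\}/\tau]$ over the true null hypotheses, and each term is at most $\alpha/J$. $\square$

No independence is needed, either within or between the groups.

## 6. Summary

For a fixed copula and a vanishing level, the largest tail index that gives validity is one [Gui et al. (2025)]. We showed that for validity at every level, over all PRDS distributions, it is $1/2$. The Lévy test therefore has the lightest tail among the valid stable combination tests. Its critical value cannot be lowered, since it is exact under independence.

The guarantee has limits. The valid tests are conservative for nearly identical p-values, where the Simes test is preferable. Two-sided p-values from arbitrarily correlated normal statistics need not be PRDS, and our results do not decide whether the Lévy test is valid for all such statistics.

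## Supplementary material

### A. Properties of the stable hazard rate

Let $0<\gamma\le1/2$, and let $f$ be the distribution function of $S_1^{-\gamma}$, known as the Mittag-Leffler distribution. Then $\bar F_b(y)=f(by^{-\gamma})$. We use two properties of its density $\phi$.

(i) *The density $\phi$ is a mixture of the functions $e^{-rz^2}$, $r>0$.* For $\gamma=1/2$, $S_1^{-1/2}$ is distributed as $\sqrt2|Z|$ with $Z$ standard normal. For $\gamma<1/2$, let $T_1,T_2$ be independent standard positive stable variables of indices $1/2$ and $2\gamma$. Comparing Laplace transforms shows that $S_1$ is distributed as $T_1^{1/(2\gamma)}T_2$. Hence $S_1^{-\gamma}$ is distributed as $\sqrt2|Z|\,T_2^{-\gamma}$, with independent factors. In particular, $f$ is concave.

(ii) *The density $\phi$ is log-concave on $(0,\infty)$.* This is immediate for $\gamma=1/2$. In general, Ferreira and Simon (2024) prove that the Mittag-Leffler density is log-concave if and only if $\gamma\le\gamma^*=0.7716\ldots$

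Let a dot denote the operator $z\,d/dz$, and define the positive functions

$$
m(z)=z\phi(z)/f(z),\qquad \ell(z)=-\dot\phi(z)/\phi(z).
$$

By (i), $\phi(\sqrt z)$ is log-convex, so $\ell(z)/z^2$ is nonincreasing. By (ii), $\ell(z)/z$ is nondecreasing. Therefore, for $0<r<1$,

$$
\ell(z)(1-r^2)/2\le\log\{\phi(rz)/\phi(z)\}\le\ell(z)(1-r).
$$

Since $1/m=\int_0^1\phi(rz)/\phi(z)\,dr$, Jensen's inequality and direct integration give $e^{\ell/3}\le1/m\le(e^\ell-1)/\ell$. Using $\ell/(e^\ell-1)\ge1-\ell/2$, we obtain

$$
1-\ell/2\le m\le e^{-\ell/3}<1,\qquad m\ell<3(1-m). \tag{A.1}
$$

We also have

$$
\dot m=m(1-\ell-m),\qquad \dot\ell\ge\ell,\qquad \ell\,(1-f)\le mf. \tag{A.2}
$$

The first relation follows by differentiation, and the second restates (ii). For the third, bound $\log\phi$ on $[z,\infty)$ by its tangent at $z$ and integrate.

Put $\kappa=1+1/\gamma\ge3$ and $\rho=\kappa-\ell-m$. From now on $m$, $\ell$ and $\rho$ are viewed as functions of $y$, through $z=by^{-\gamma}$.

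**Lemma A.1.** *For every $b>0$:*

1. *$\lambda_b=\gamma m/y$, $\ \lambda_b'=-\gamma\rho\lambda_b/y$, and $y\rho'\ge\gamma(1-m)(\kappa-\rho)>0$. Thus $\lambda_b$ decreases on $[y,\infty)$ if $\rho(y)\ge0$, and increases on $(0,y]$ otherwise.*
2. *If $\rho(y)>m(y)$, then $W=\bar F_b/\lambda_b$ increases on $[y,\infty)$.*
3. *For $c>b$ and $s>0$, we have $\lambda_b(s)\ge\lambda_c(s)$ and $(b/c)\bar F_c(s)\lambda_b(s)\ge\lambda_c(s)\bar F_b(s)$.*

*Proof.* Part 1 follows from (A.2) and $y\,d/dy=-\gamma z\,d/dz$. In particular,

$$
y\rho'=\gamma(\dot\ell+\dot m)\ge\gamma(1-m)(\ell+m).
$$

For part 2, note that $W'=\bar F_b\,(\rho/m-1)$. It suffices to show that $\rho-m$ has a positive derivative at each of its zeros. By (A.2),

$$
y(\rho-m)'/\gamma\ge\ell(1-2m)+2m(1-m).
$$

This is positive if $m\le1/2$. If $m>1/2$, then by (A.1) it exceeds $(1-m)(2m^2-6m+3)/m$. At a zero of $\rho-m$ we have $3\le\kappa=\ell+2m<3(1-m)/m+2m$, which gives $2m^2-6m+3>0$.

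For part 3, (A.1) and (A.2) show that $m$ decreases in $z$. The function $\theta=zm/f$ satisfies $\dot\theta/\theta=2-\ell-2m\le0$. Compare the values of $m$, and those of $\theta$, at $z=bs^{-\gamma}$ and $z=cs^{-\gamma}$. $\square$

### B. Proof of Proposition 3.3

By symmetry in $a$ and $b$, it suffices to treat $H_s$. We have $H_s\le1$, and $H_s(x)=1$ for $s\le x$. It is therefore enough to show that $\partial H_s(x)/\partial s\le0$ for $0<x<s$. The case $x=0$ follows by right continuity in $x$.

We use the notation of Section 3.2, and write $\Lambda=\lambda_c(s)$.

**Step 1: reduction to one inequality.** Let

$$
D=\int_0^yg_b(r)\bar F_a(s-r)\,dr,\qquad
\Gamma=\int_0^yg_b(r)\bar F_a(s-r)\{\lambda_a(s-r)-\Lambda\}\,dr .
$$

By (3.2), $huv=at/c-D$, so $H_s(x)=(c/a)(at/c-D)/(tv)$. With $x$ fixed and $y=s-x$,

$$
\frac{dt}{ds}=-\Lambda t,\qquad \frac{dv}{ds}=-\lambda_bv,\qquad \frac{dD}{ds}=\lambda_buv-\Gamma-\Lambda D .
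$$

Substitution gives

$$
\frac{atv}{c}\,\frac{\partial H_s(x)}{\partial s}=-\Delta,\qquad\text{where }\Delta=k\lambda_buv-\Gamma .
$$

We now fix $s$ and show that $\Delta(y)\ge0$ on $(0,s]$.

As $y\to0$ we have $\Gamma\to0$, so $\liminf\Delta\ge0$. At $y=s$,

$$
\Gamma(s)=g_c(s)-\Lambda\{t-\bar F_b(s)\}=\Lambda\bar F_b(s),\qquad k(s)v(s)=bt/c .
$$

Part 3 of Lemma A.1 therefore gives

$$
k(s)\lambda_b(s)\ge\Lambda,\qquad\Delta(s)\ge0. \tag{B.1}
$$

In the interior $\Delta$ is smooth. By (3.3) and part 1 of Lemma A.1,

$$
\Delta'=\lambda_buv\,(\Lambda-\gamma k\rho/y). \tag{B.2}
$$

**Step 2: consequences of a negative minimum.** Suppose that $\Delta$ is negative somewhere. Then it has a negative minimum at some $y\in(0,s)$. All quantities below are evaluated at this point unless an argument is shown.

By (B.2), $\gamma k\rho=\Lambda y$. Thus $k>0$, $\rho>0$ and

$$
k\lambda_b=\Lambda m/\rho. \tag{B.3}
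$$

Since $\rho>0$, Lemma A.1 gives $\lambda_b(r)\ge\lambda_b(s)\ge\Lambda$ for $r\in[y,s]$. On this interval

$$
(\Lambda uv-\Gamma)'=\lambda_auv(\Lambda-\lambda_b)\le0,
$$

and $\Lambda uv-\Gamma$ vanishes at $s$. Hence $\Gamma\le\Lambda uv$ at $y$. Now $\Delta<0$ implies $k\lambda_b<\Lambda$. Together with (B.3) and $\lambda_b\ge\Lambda$, this yields

$$
\rho>m,\qquad k\le m/\rho. \tag{B.4}
$$

At the minimum $\Delta''\ge0$, which by (B.2) means that $yk'/k+y\rho'/\rho\le1$. Put $B=h\lambda_a/\Lambda$. By (3.4), $yk'/k=\gamma\rho B+\gamma m$. Inserting the lower bound on $y\rho'$ from Lemma A.1, and using $1/\gamma=\kappa-1$, we obtain

$$
\rho^2B\le(\kappa-2m)\rho-(1-m)\kappa. \tag{B.5}
$$

By part 1 of Lemma A.1, the hazard rate $\lambda_a(\cdot)$ either decreases on $[x,\infty)$ or increases on $(0,x]$. We derive a contradiction in each case.

**Step 3: the case where $\lambda_a(\cdot)$ decreases on $[x,\infty)$.** For $r\le y$ we have $\Lambda\le\lambda_a(s)\le\lambda_a(s-r)\le\lambda_a$ and $\bar F_a(s-r)\le u$. Hence $\Gamma\le(\lambda_a-\Lambda)u(1-v)$. From $\Delta<0$ and (B.3),

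$$
\Lambda mv/\rho<(\lambda_a-\Lambda)(1-v).
$$

By (A.2), $mv\ge\ell(1-v)$, so $\lambda_a/\Lambda>1+\ell/\rho$. By (B.4), $h\ge1-m/\rho>0$. Therefore

$$
\rho^2B>(\rho-m)(\rho+\ell)=(\rho-m)(\kappa-m).
$$

Comparison with (B.5) gives $(1-m)\kappa<m\ell$. Since $\kappa\ge3$, this contradicts (A.1).

**Step 4: the case where $\lambda_a(\cdot)$ increases on $(0,x]$.** By (3.4), $h=1-k$ is nonincreasing. Thus $h(r)\lambda_a(s-r)\le\Lambda B$ for $y\le r<s$, and $(kv)'\le\Lambda Bv$ on this interval. With (B.1), this gives

$$
\Lambda W(s)\le k(s)v(s)\le k(y)v(y)+\Lambda B\int_y^sv(r)\,dr .
$$

Let $V(r)=rv(r)$. Then $V'\ge(1-\gamma)v$ and $\gamma W(r)=V(r)/m(r)\ge V(r)$. Put $\delta=\kappa-2=(1-\gamma)/\gamma\ge1$ and $\beta=B/\delta$. Multiplying the last display by $\gamma/\Lambda$, we find

$$
\gamma W(s)\le V(y)/\rho+\beta\{V(s)-V(y)\}\le V(y)/\rho+\beta\{\gamma W(s)-V(y)\}. \tag{B.6}
$$

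Write $\mu=1-m\in(0,1)$ and $\eta=1-\rho$. By (B.4), $\eta<\mu$. Inequality (B.5) is equivalent to

$$
\rho^2(1-\beta)\ge\mu-\eta\rho+2\mu\eta/\delta. \tag{B.7}
$$

The right-hand side is positive. If $\eta\ge0$, it is at least $\mu-\eta$. If $\eta<0$, it is at least $(|\eta|-\mu)^2+\mu(1-\mu)+|\eta|$. Hence $\beta<1$.

By (B.4) and part 2 of Lemma A.1, $\gamma W(s)\ge\gamma W(y)=V(y)/m$. So (B.6) implies $(1-\beta)/m\le1/\rho-\beta$, that is,

$$
(1-\beta)\mu/m\le\eta/\rho .
$$

In particular $\eta>0$. Inserting (B.7), we obtain

$$
\mu^2(1+2\eta/\delta)\le\eta(1-\eta). \tag{B.8}
$$

This forces $\mu\le1/2$. By (A.1) and the convexity of $-\log(1-\mu)$ on $[0,1/2]$,

$$
\delta+\eta+\mu=\ell\le-3\log(1-\mu)\le(6\log2)\,\mu .
$$

Since $6\log2-1<\sqrt{10}$, we have $\mu^2\ge(\delta+\eta)^2/10\ge\delta(\delta+2\eta)/10$. Consequently,

$$
\mu^2(1+2\eta/\delta)\ge\frac{(\delta+2\eta)^2}{10}\ge\frac{(1+2\eta)^2}{10}>\eta(1-\eta),
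$$

where the last inequality is $14\eta^2-6\eta+1>0$. This contradicts (B.8).

Both cases are impossible, so $\Delta\ge0$ on $(0,s]$. $\square$
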